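\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frtg}{{\tilde{\mathfrak g}}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frsp}{{\mathfrak{sp}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calA}{{\mathcal A}}
\DeclareMathOperator{\inder}{\mathfrak{inder}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The simple null symplectic triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
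The finite dimensional simple symplectic triple systems with zero bilinear form are classified over arbitrary fields of characteristic $3$. Elduque conjectured in 2006 that they are all two dimensional. The conjecture is false: over an algebraically closed field there is exactly one such system of dimension $3^m-1$ for each $m\geq 1$, and there are no others. The corresponding simple Lie algebras and superalgebras are determined too.
\end{abstract}

\maketitle

\section*{Introduction}

A symplectic triple system \cite{YA} is a vector space $T$ with a triple product and a nonzero alternating bilinear form, subject to the identities that make
\[
\bigl(\frsp(V)\oplus\inder T\bigr)\oplus(V\otimes T)
\]
a Lie algebra, where $V$ is a two dimensional symplectic space. Elduque observed in \cite{EldNew} that in characteristic $3$ one may erase $V$ and $\frsp(V)$, and that $\inder T\oplus T$ is then a Lie superalgebra. In \cite{EldModels} he used the orthosymplectic version of both constructions to give models of the exceptional Lie superalgebras $\mathfrak{br}(2;3)$ and $\mathfrak{el}(5;3)$.

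The simple symplectic triple systems over algebraically closed fields are known, in characteristic $3$ thanks to Brown \cite{Brown} (see \cite[\S 2]{EldNew}). Both constructions still make sense if the bilinear form is zero, but the classification does not apply any longer. For these \emph{null} systems, \cite[\S\S 1, 3]{EldNew} left the following picture:
\begin{enumerate}
\item[(i)] There are no simple systems in characteristic $\ne 2,3$.
\item[(ii)] In characteristic $3$ there are simple systems of dimension $2$, and these were conjectured to be the only ones.
\end{enumerate}

Here the problem will be solved over any field of characteristic $3$. Take a commutative associative algebra $\calO$ with a nonzero derivation $\partial$ that leaves no proper nonzero ideal invariant. Then $\partial(\calO)$, with the product
\[
[xyz]=\partial(xyz),
\]
is a simple null symplectic triple system, and every simple system arises in this way (Theorem \ref{th:main}). Over an algebraically closed field this gives one system in each dimension $3^m-1$, so the conjecture fails from dimension $8$ on.

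The Lie algebras attached to these systems are the Hamiltonian algebras $H(2;(1,m))^{(2)}$. Burde, Moens and P\'aez-Guill\'an \cite{BMP} found a copy of $\frsl_2$ among their outer derivations, which makes them counterexamples to the Zassenhaus conjecture. The examples above can be extracted from that fact, and the binary product $\partial(xy)$ was studied earlier by Dzhumadil'daev \cite{Dzh}. The main point of this paper is that there are no further examples. In particular, these Hamiltonian algebras are the only simple Lie algebras on which $\frsl_2$ acts nontrivially by derivations with only trivial and natural summands.

Null symplectic triple systems are also the purely odd $3$-Lie superalgebras. In characteristic $0$, the simple linearly compact $n$-Lie superalgebras were determined by Cantarini and Kac \cite{CK} by means of the classification of the simple Lie superalgebras. No comparable tool is available in characteristic $3$, and none will be used. Instead, the argument will be carried out inside the triple system. The relation $-2=1$ gives two strong identities. The first produces a two dimensional subsystem, hence a copy of $\frsp(V)$ consisting of inner derivations, and the decomposition relative to this copy, in the spirit of \cite{EldModels}, yields an inner ideal. The second turns the quotient by an inner ideal into an alternative algebra. Inner ideals are borrowed from Jordan theory \cite{Loos}, and the final step is a Taylor expansion of the kind used to realize transitive Lie algebras \cite{Blattner}.

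\medskip

The basic identities and the two constructions are collected in \S 1, and the examples are given in \S 2. In \S 3 every simple system over an algebraically closed field is shown to contain an inner ideal of codimension one. The classification follows in \S 4, and its consequences for Lie algebras and superalgebras in \S 5.

\medskip

From now on the ground field $k$ has characteristic $3$ and $\bar k$ is an algebraic closure. Algebras and triple systems have finite dimension, with the single exception of the algebra $\widehat\calO$ of \S 2.

\section{Null symplectic triple systems}

\begin{definition}
A \emph{null symplectic triple system} is a vector space $T$ with a trilinear product $[xyz]$, symmetric in its three arguments, such that
\begin{equation}\label{eq:der}
[xy[uvw]]=[[xyu]vw]+[u[xyv]w]+[uv[xyw]]
\end{equation}
for all $x,y,u,v,w\in T$. An \emph{ideal} is a subspace $I$ with $[TTI]\subseteq I$. The system is \emph{simple} if $[TTT]\ne0$ and its only ideals are $0$ and $T$.
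\end{definition}

Put $d_{x,y}=[xy\,.]$, and let $L=\inder T$ be the span of these derivations. Identity \eqref{eq:der} means that
\begin{equation}\label{eq:comm}
[d_{x,y},d_{z,w}]=d_{[xyz],w}+d_{z,[xyw]}.
\end{equation}
As the left hand side is skew-symmetric in the two pairs, we get
\begin{equation}\label{eq:four}
d_{[xyz],w}+d_{[xyw],z}+d_{[xzw],y}+d_{[yzw],x}=0.
\end{equation}
Since $-2=1$ in $k$, the special case of \eqref{eq:four} with a repeated argument reads, for $D=d_{x,x}$,
\begin{equation}\label{eq:key}
[D,d_{y,z}]=d_{Dy,z}+d_{y,Dz}=d_{x,[xyz]}.
\end{equation}

Assume that $T$ is simple. Then $T=[TTT]$, and the ideal $\{x: d_{x,T}=0\}$ is zero. With $x=y=z$, \eqref{eq:four} gives $d_{[xxx],w}=0$ for all $w$, so that
\begin{equation}\label{eq:cube}
[xxx]=0\qquad\text{for all $x\in T$.}
\end{equation}

\begin{lemma}\label{le:centroid}
If $T$ is simple, its centroid $K=\End_L(T)$ is a field, the product is $K$-trilinear, and $T\otimes_K\bar K$ is simple over $\bar K$.
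\end{lemma}
\begin{proof}
By Schur's Lemma, $K$ is a division algebra. By symmetry, an element of $K$ can be moved into any of the three arguments of a product. Hence $\varphi\psi[xyz]=[\varphi(x)\psi(y)z]=\psi\varphi[xyz]$ for $\varphi,\psi\in K$, and $K$ is commutative. The density theorem shows that $L$ generates the associative algebra $\End_K(T)$, whence the last assertion.
\end{proof}

Let $V$ be a two dimensional vector space with a nonzero alternating form $\langle.\vert.\rangle$. The two constructions of \cite{EldNew,EldModels} take the form
\begin{align*}
\frg(T)&=L\oplus(V\otimes T),& [u\otimes x,v\otimes y]&=\langle u\vert v\rangle d_{x,y},\\
\frtg(T)&=L\oplus T,& [x,y]&=d_{x,y},
\end{align*}
where $L$ is a subalgebra that acts naturally on the other summand. In $\frtg(T)$, the even part is $L$ and the odd part is $T$.

\begin{proposition}\label{pr:Lie}
Let $T$ be a simple null symplectic triple system.
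\begin{enumerate}
\item $\frg(T)$ is a Lie algebra on which $\frsp(V)$ acts by derivations. Conversely, let $\frsp(V)$ act nontrivially by derivations on a simple Lie algebra, and assume that the latter is a direct sum of trivial modules and copies of $V$. Then this Lie algebra is of the form $\frg(T)$, with $T$ simple.
\item $\frtg(T)$ is a simple Lie superalgebra. Conversely, any simple Lie superalgebra with nonzero odd part, in which $[[x,y],z]$ is symmetric in the odd elements $x,y,z$, is of the form $\frtg(T)$, with $T$ simple.
\end{enumerate}
\end{proposition}
\begin{proof}
The only instance of the Jacobi identity to be checked involves three elements of the second summand. In $\frg(T)$ it holds because $\langle u\vert v\rangle w+\langle v\vert w\rangle u+\langle w\vert u\rangle v=0$. In $\frtg(T)$ it holds because of \eqref{eq:cube} and $3[xyz]=0$. Since $T$ is a faithful irreducible $L$-module and $[T,T]=L$, the superalgebra $\frtg(T)$ is simple.

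For the converse in (1), write the Lie algebra as $\frg_0\oplus(V\otimes T)$, with $\frg_0$ a trivial module. The module $V\otimes V$ is the sum of the trivial module and the irreducible adjoint module. So, by invariance, $\frg_0$ is a subalgebra acting on $T$, and $[u\otimes x,v\otimes y]=\langle u\vert v\rangle d_{x,y}$ for a symmetric map $d$ with values in $\frg_0$. Put $[xyz]=d_{x,y}(z)$. The Jacobi identity for $u\otimes x$, $u\otimes y$, $v\otimes z$ says that this product is symmetric, and the $\frg_0$-invariance of $d$ gives \eqref{eq:der}. The annihilator of $T$ in $\frg_0$ is an ideal, and so is $d_{I,T}\oplus(V\otimes I)$ for any ideal $I$ of $T$. Hence $\frg_0=\inder T$ and $T$ is simple. The last two sentences, with $V$ erased, also prove the converse in (2).
\end{proof}

\section{The triple systems $T(\calO,\partial)$}

Let $\calO$ be a unital commutative associative algebra with a derivation $\partial$. Define $[xyz]=\partial(xyz)$ and $\delta_v(w)=\partial(vw)$. Then $d_{x,y}=\delta_{xy}$, and
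\[
[\delta_v(x)yz]+[x\delta_v(y)z]+[xy\delta_v(z)]
=\partial\bigl(3\partial(v)xyz+v\partial(xyz)\bigr)=\delta_v[xyz].
\]
Thus $\calO$ is a null symplectic triple system, and so is its subsystem
\[
T(\calO,\partial)=\partial(\calO).
\]
The pair $(\calO,\partial)$ will be called \emph{simple} if $\partial\ne0$ and the only $\partial$-invariant ideals of $\calO$ are $0$ and $\calO$. In this case $\ker\partial$ is a field, which contains all the cubes.

Denote by $\widehat\calO$ the algebra of divided power series $\sum_{i\geq0}c_it^{(i)}$, with
\[
t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)},\qquad \partial t^{(i)}=t^{(i-1)},\qquad \partial 1=0.
\]
The cube of a series is the cube of its constant term. For $m\geq1$, the elements $t^{(i)}$ with $i<3^m$ span a subalgebra $\calO_m$. We write
\[
T(m)=T(\calO_m,\partial)=\operatorname{span}\{t^{(i)}:0\leq i\leq 3^m-2\}.
\]
The system $T(1)$ has the basis $a=1$, $b=t$, with
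\begin{equation}\label{eq:T1}
[aaa]=0,\qquad [aab]=a,\qquad [abb]=-b,\qquad [bbb]=0.
\end{equation}
This is the two dimensional system of \cite[Proposition 2.7(ii)]{EldNew}.

Two known results on derivations are needed. First, by Harper's theorem \cite{Harper}, a commutative associative algebra $k1\oplus N$, with $N$ nilpotent, that has no proper nonzero ideal invariant under all derivations is a truncated polynomial algebra. Second, let $\calO$ be a truncated polynomial algebra over a perfect field. Kuznetsov \cite{Kuz} proved that an $\calO$-submodule of derivations which is a Lie subalgebra, and leaves no proper nonzero ideal invariant, is equivalent to a general Lie algebra of Cartan type. For a module with one generator this says that some isomorphism $\calO\cong\calO_m$ takes the module to $\calO_m\partial$.

\begin{lemma}\label{le:normal}
Let $k$ be perfect and let $(\calO,\partial)$ be a simple pair with $\ker\partial=k$. Then $\dim\calO=3^m$ for some $m\geq1$, and $T(\calO,\partial)\cong T(m)$.
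\end{lemma}
\begin{proof}
All cubes lie in the perfect field $k$, so each element of $\calO$ is the sum of a scalar and a nilpotent element. By the results just quoted, we may assume that the pair is $(\calO_m,u\partial)$ for an invertible element $u$. An automorphism $t^{(i)}\mapsto\lambda^it^{(i)}$ makes the constant term of $u$ equal to $1$, and then $u^3=1$. Multiplication by $u^2$ maps $u\partial(\calO_m)$ onto $\partial(\calO_m)$. It is an isomorphism of triple systems, because
\[
u^2\cdot u\partial(xyz)=\partial(xyz)=\partial(u^2x\cdot u^2y\cdot u^2z).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:simple}
If the pair $(\calO,\partial)$ is simple, so is the system $T(\calO,\partial)$.
\end{proposition}
\begin{proof}
Consider first $T(m)$. The operator $d_{1,1}=\partial$ is nilpotent with kernel $k1$, so any nonzero ideal contains $1$. It then contains $\partial\bigl(T(m)T(m)\bigr)$. This is the whole $T(m)$, since $t\,t^{(3^m-2)}=-t^{(3^m-1)}$ shows that $T(m)T(m)=\calO_m$.

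In general, let $T=T(\calO,\partial)$ and $K=\ker\partial$. The multiplications and $\partial$ act irreducibly on $\calO$, with centralizer $K$. By the density theorem, $(\calO\otimes_K\bar K,\partial)$ is again a simple pair. Hence $T\otimes_K\bar K\cong T(m)$ for some $m$, and $T$ is simple over $K$. A nonzero ideal $I$ over $k$ contains $[TTI]$, which is a nonzero ideal over $K$, so $I=T$.
\end{proof}

\section{Inner ideals}

In this section $k$ is algebraically closed and $T$ is a simple null symplectic triple system. A subspace $B$ of $T$ is an \emph{inner ideal} if $[BBT]\subseteq B$. Our goal is to find one of codimension one.

\begin{lemma}\label{le:ann}
For any $x\in T$, the subspace $\Ann(x)=\{y\in T:d_{x,y}=0\}$ is an inner ideal.
\end{lemma}
\begin{proof}
For $y,z\in\Ann(x)$ and $w\in T$, equation \eqref{eq:comm} gives
\[
0=[d_{y,w},d_{z,x}]=d_{[ywz],x}+d_{z,[ywx]},
\]
and $[ywx]=d_{x,y}(w)=0$.
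\end{proof}

The next lemma is the simplest case of Hopf's bound for bilinear maps.

\begin{lemma}\label{le:pencil}
Let $\beta:U\times U'\to W$ be a bilinear map, with $U,U'\ne0$, such that $\beta(u,u')\ne0$ whenever $u,u'\ne0$. Then $\dim W\geq\dim U'$, and equality forces $\dim U=1$.
\end{lemma}
\begin{proof}
The maps $\beta(u,.)$, $u\ne0$, are injective. If $\dim W=\dim U'$, their determinant is a homogeneous polynomial of positive degree on $U$ with no nontrivial zero.
\end{proof}

\begin{proposition}\label{pr:exists}
$T$ contains an inner ideal different from $0$ and $T$.
\end{proposition}
\begin{proof}
Assume the contrary. For $x\ne0$ we have $\Ann(x)\ne T$, so Lemma \ref{le:ann} gives
\begin{equation}\label{eq:domain}
d_{x,y}\ne0\qquad\text{for all $x,y\ne0$.}
\end{equation}
Fix $x\ne0$ and put $D=d_{x,x}$. Then $Dx=0$ by \eqref{eq:cube}. Hence the injective map $y\mapsto d_{x,y}$ intertwines $D$ and $\ad D$. By \eqref{eq:key}, its image contains $[D,L]$.

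\smallskip
\emph{Step 1: $D$ is nilpotent.} Let $T_\gamma$ and $L_\gamma$ be the generalized eigenspaces of $D$ and $\ad D$. For $\gamma\ne0$ we have $L_\gamma=[D,L_\gamma]=d_{x,T_\gamma}$, so $\dim L_\gamma=\dim T_\gamma$.

Suppose that $D$ has an eigenvalue $\gamma\ne0$. Lemma \ref{le:pencil}, applied to $d:T_\gamma\times T_\gamma\to L_{-\gamma}$, gives $\dim T_{-\gamma}\geq\dim T_\gamma$. By symmetry equality holds, and so $\dim T_\gamma=1$. Applied to $d:T_0\times T_\gamma\to L_\gamma$, the lemma gives $T_0=kx$. Therefore $D$ and $\ad D$ are diagonalizable. Any $\ell\in L_0$ satisfies $\ell x=cx$ for a scalar $c$, and $0=[\ell,D]=2cD$. Thus $L_0x=0$.

Let $y,z,w$ be eigenvectors of $D$ whose eigenvalues add up to $0$. If the three eigenvalues are $0$, then $[yzw]=0$ by \eqref{eq:cube}. Otherwise we may assume that $w\in T_\delta$ with $\delta\ne0$. Then $d_{y,z}=d_{x,u}$ for some $u\in T_{-\delta}$, and
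\[
[yzw]=[xuw]=d_{u,w}(x)\in L_0x=0.
\]
Hence $x\notin[TTT]$, a contradiction.

\smallskip
\emph{Step 2: $x\in D(T)$.} As $D$ is nilpotent and nonzero, there is $z\in T$ such that $u=Dz\ne0$ and $Du=0$. For $y\in\ker D$, equation \eqref{eq:key} becomes
\[
d_{y,u}=d_{x,[xyz]}.
\]
The left hand side commutes with $D$, so $[xyz]\in\ker D$. Thus $d_{x,z}$ leaves $\ker D$ invariant, and it has an eigenvector $y$ there, say $[xyz]=cy$. Then $d_{y,u-cx}=0$, and $u=cx$ by \eqref{eq:domain}. In particular $c\ne0$, which proves the claim.

\smallskip
\emph{Step 3: a copy of $\frsp(V)$.} Write $a=x$, choose $b$ with $[aab]=a$, and put
\[
e=d_{a,a},\qquad h=d_{a,b},\qquad f=d_{b,b}.
\]
We have $ha=a$, and $0=[h,h]=d_{a,b+hb}$ by \eqref{eq:comm}. Hence $hb=-b$, and $a,b$ multiply as in \eqref{eq:T1}. Applying the derivation $d_{a,z}$ to $[abb]=-b$ gives $fez+2h^2z=-hz$ for all $z$, that is,
\[
fe=h^2-h.
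\]
From now on, $T_\mu$ and $L_\mu$ denote the generalized eigenspaces of $h$ and $\ad h$. Since $[h,e]=-e$, the operator $e$ maps $T_\mu$ to $T_{\mu-1}$, and it does so injectively if $\mu\ne0,1$. But $e$ is nilpotent by Step 1, so all the eigenvalues of $h$ lie in the prime field:
\[
T=T_{-1}\oplus T_0\oplus T_1.
\]

The map $L_{-1}\to T_1$, $\ell\mapsto\ell b$, is injective. Indeed, if $\ell b=0$, then applying $\ell$ to $[aab]=a$ gives $(1+h)\ell a=0$. As $\ell a\in T_0$, we get $\ell a=0$. So $[h,\ell]=0$, and $\ell=0$. Now Lemma \ref{le:pencil}, applied to $d:T_1\times T_1\to L_{-1}$, shows that $T_1=ka$.

The same argument for the pair $(b,-a)$ gives $T_{-1}=kb$ and $\dim L_1\leq1$. The map $y\mapsto d_{a,y}$ embeds $T_0$ in $L_1$, so $T_0=ky$ for some $y$, possibly zero, with $hy=0$. The component of $[TTT]$ in $T_0$ is spanned by $[aaa]$, $[bbb]$, $[yyy]$ and $[aby]=hy$, and all of them vanish. Therefore $T=ka\oplus kb$. But then $ka$ is an inner ideal, against our assumption.
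\end{proof}

Let now $B$ be maximal among the inner ideals different from $T$, so that $B\ne0$, and put $F=T/B$. Each $b\in B$ defines a commutative product on $F$ by
\[
(x+B)\cdot_b(y+B)=[xyb]+B.
\]
For $x\in F$, let $M_b(x)$ be the operator $y\mapsto x\cdot_by$. It depends linearly on $b$ and on $x$.

Take $w=b\in B$ in \eqref{eq:four}, apply the result to $c\in B$, and reduce modulo $B$. The first term disappears, and we obtain
\[
(x\cdot_by)\cdot_cz+(x\cdot_bz)\cdot_cy+(y\cdot_bz)\cdot_cx=0
\]
for $x,y,z\in F$. With $y=x$, and using again that $-2=1$, this becomes
\begin{equation}\label{eq:alt}
M_c(x\cdot_bx)=M_c(x)M_b(x).
\end{equation}
In particular, \emph{each algebra $(F,\cdot_b)$ is commutative and alternative}. Moreover, \eqref{eq:comm} gives
\begin{equation}\label{eq:MM}
[M_b(x),M_c(y)]=M_{c'}(y)+M_c(x\cdot_by),
\end{equation}
where $c'=[b\tilde xc]\in B$ for a representative $\tilde x$ of $x$.

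\begin{lemma}\label{le:engel}
Some operator $M_b(x)$ is not nilpotent.
\end{lemma}
\begin{proof}
Suppose that all of them are nilpotent. For a subspace $S$ of $F$, let $\frp_S$ be the span of the operators $M_b(s)$ with $b\in B$ and $s\in S$. Take $S$ maximal subject to these two conditions, which hold for $S=0$:
\begin{enumerate}
\item[(i)] $S\cdot_bS\subseteq S$ for all $b\in B$;
\item[(ii)] $\frp_S$ consists of nilpotent operators.
\end{enumerate}
By \eqref{eq:MM}, $\frp_S$ is a Lie algebra. We claim that $S=F$.

Assume that $S\ne F$. For $x\in F$, put
\[
K_x=\{y\in F: M_c(x)y\in S\ \text{for all $c\in B$}\}.
\]
By Engel's theorem on $F/S$, there are elements $x\notin S$ with $S\subseteq K_x$. Choose one with $\dim K_x$ as large as possible.

Let us check that $x'=x\cdot_bx$ lies in $S$ for all $b\in B$. This is clear if $K_x=F$. Otherwise, \eqref{eq:alt} shows that $K_{x'}$ is the inverse image of $K_x$ under $M_b(x)$. This operator is nilpotent, and it maps $K_x$ into $S\subseteq K_x$. So $K_{x'}$ contains $K_x$ strictly, and the choice of $x$ forces $x'\in S$.

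Hence $S+kx$ satisfies (i). By \eqref{eq:MM}, each $M_b(x)$ normalizes $\frp_S$, so it preserves the chain $F\supseteq\frp_SF\supseteq\frp_S^2F\supseteq\cdots$. This chain reaches $0$, and $\frp_S$ annihilates its quotients. Thus every element of $M_b(x)+\frp_S$ is nilpotent, and $S+kx$ satisfies (ii) as well. This contradicts the maximality of $S$, and the claim is proved.

So the Lie algebra $P=d_{B,T}$ acts nilpotently on $F$. By Engel's theorem,
\[
B'=\{x\in T:Px\subseteq B\}
\]
contains $B$ strictly. The derivations in $d_{B',T}$ leave $B$ invariant, by the symmetry of the product. They then normalize $P$, by \eqref{eq:comm}, and so they leave $B'$ invariant. This means that $B'$ is an inner ideal. Hence $B'=T$ and $[BTT]\subseteq B$, which contradicts the simplicity of $T$.
\end{proof}

\begin{theorem}\label{th:codim}
Every simple null symplectic triple system over an algebraically closed field of characteristic $3$ has an inner ideal of codimension one.
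\end{theorem}
\begin{proof}
In an alternative algebra, multiplication by $x^n$ is the $n$th power of multiplication by $x$. So, by Lemma \ref{le:engel}, there is $b\in B$ such that $(F,\cdot_b)$ is not nil. The quotient of an alternative algebra by its largest nil ideal is a direct sum of simple algebras, each of them associative or a Cayley algebra \cite[Chapter III]{Schafer}. Here the summands are commutative, so they are copies of $k$. Hence there is a nonzero algebra homomorphism $(F,\cdot_b)\to k$. Let $\theta:T\to k$ be its composition with the projection onto $F$.

The linear form $\ell\mapsto\theta(\ell b)$ on $L$ takes $d_{y,z}$ to $\theta(y)\theta(z)$. Apply it to \eqref{eq:four}, with $z,w\in\ker\theta$, to get
\[
\theta([xzw])\theta(y)+\theta([yzw])\theta(x)=0.
\]
Let $\theta(a)=1$. The choice $x=y=a$ gives $\theta([azw])=0$. The choice $y=a$ then gives $\theta([xzw])=0$ for all $x$. So $\ker\theta$ is an inner ideal.
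\end{proof}

\section{The classification}

\begin{theorem}\label{th:main}
Let $k$ be any field of characteristic $3$.
\begin{enumerate}
\item A null symplectic triple system over $k$ is simple if and only if it is isomorphic to $T(\calO,\partial)$ for a simple pair $(\calO,\partial)$.
\item If $k$ is perfect, the simple systems with centroid $k$ are, up to isomorphism, the systems $T(m)$, $m\geq1$, of dimension $3^m-1$. If $k$ is algebraically closed, these are all the simple systems.
\end{enumerate}
\end{theorem}
\begin{proof}
The systems $T(\calO,\partial)$ are simple by Proposition \ref{pr:simple}. The centroid of $T(m)$ is $k$, since $T(m)$ remains simple over $\bar k$. The centroid of $T(\calO,\partial)$ contains $\ker\partial$, so (2) follows from (1) and Lemma \ref{le:normal}.

Let then $T$ be simple. By Lemma \ref{le:centroid}, we may replace $k$ by the centroid and assume that $\bar T=T\otimes\bar k$ is simple. Theorem \ref{th:codim} provides a nonzero linear form $\theta$ on $\bar T$ whose kernel is an inner ideal. Choose $a\in T$ with $\theta(a)\ne0$, scale $\theta$ so that $\theta(a)=1$, and put $D=d_{a,a}$.

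\smallskip
\emph{Step 1: Taylor expansion.} For $x,y,z\in\bar T$ we have
\begin{equation}\label{eq:theta}
\theta([xyz])=\theta(Dx)\theta(y)\theta(z)+\theta(x)\theta(Dy)\theta(z)+\theta(x)\theta(y)\theta(Dz).
\end{equation}
Indeed, both sides are symmetric and trilinear. They vanish if two arguments lie in $\ker\theta$, and they agree for $x=y=a$, since $Da=0$. Define
\[
\Phi:\bar T\longrightarrow\widehat\calO,\qquad \Phi(x)=\sum_{i\geq0}\theta(D^ix)\,t^{(i)},
\]
where $\widehat\calO$ is taken over $\bar k$. Then $\Phi(a)=1$ and $\Phi D=\partial\Phi$. By \eqref{eq:theta}, the series $\Phi([xyz])$ and $\partial\bigl(\Phi(x)\Phi(y)\Phi(z)\bigr)$ have the same constant term. As $D$ and $\partial$ are derivations, the same is true of all their derivatives, so the two series coincide. Thus $\Phi$ is a nonzero homomorphism of triple systems, and it is injective by simplicity.

We identify $\bar T$ with its image. It is a $\partial$-invariant subspace of $\widehat\calO$ containing $1=a$, and $\bar T=[\bar T\bar T\bar T]=\partial(\bar T^3)$. Here and below, powers of $\bar T$ are taken in the associative algebra $\widehat\calO$.

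\smallskip
\emph{Step 2: the algebra.} Let $\bar\calO=\{w\in\widehat\calO:\partial w\in\bar T\}$. Since $\partial$ is onto with kernel $\bar k1$, we have $\partial(\bar\calO)=\bar T$ and $\dim\bar\calO=\dim\bar T+1$. Besides,
\[
\bar T\subseteq\bar T^2\subseteq\bar T^3\subseteq\bar\calO.
\]
If $\bar T^2=\bar T$, then $\bar T=\partial(\bar T^3)=\partial(\bar T)$, which is impossible because $\partial1=0$. Therefore $\bar T^2=\bar T^3=\bar\calO$. It follows that $\bar\calO\bar T\subseteq\bar\calO$, and so $\bar\calO$ is a subalgebra.

A nonzero $\partial$-invariant ideal of $\bar\calO$ contains a series with nonzero constant term, whose cube is a nonzero scalar. Hence $(\bar\calO,\partial)$ is a simple pair and $\bar T=T(\bar\calO,\partial)$. By Lemma \ref{le:normal}, $\bar T\cong T(m)$ with $3^m=\dim\bar\calO$. This finishes the proof for $k=\bar k$.

\smallskip
\emph{Step 3: descent for $m=1$.} Since $1\in\partial(\bar\calO)$, the algebra $\bar\calO$ contains $t$ and $t^2$, so $t\in\bar T$. The linear equation $Db=a$ is thus solvable in $\bar T$, and hence in $T$. For a solution $b\in T$ we have $[abb]=\partial(b^2)=-b$. So $a,b$ satisfy \eqref{eq:T1}, and $T\cong T(1)$.

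\smallskip
\emph{Step 4: descent for $m\geq2$.} As $\bar T^2=\bar\calO$, the map $v\mapsto\delta_v$ takes $\bar\calO$ onto $L\otimes\bar k$. It is injective, because $\delta_v(1)=\partial v$ and $\delta_1=D\ne0$. For $w\in\bar\calO$, denote by $\mu_w$ the operator $\delta_v\mapsto\delta_{wv}$.

Let $\calA$ be the unital subalgebra of $\End_k(L)$ generated by the operators
\[
W_{x,y}:\ell\mapsto d_{\ell x,y}-d_{x,\ell y},\qquad x,y\in T.
\]
Since $y\partial(vx)-x\partial(vy)=v(y\partial x-x\partial y)$, we have $W_{x,y}=\mu_{y\partial x-x\partial y}$. Thus $\calA\otimes\bar k$ is contained in the $3^m$-dimensional algebra $\mu_{\bar\calO}$.

The dimension of $\calA\otimes\bar k$ depends only on the isomorphism class of $\bar T$, so it may be computed in $T(m)$. There the operators $W_{x,1}$ give the multiplications by $t^{(i)}$ for $i\leq3^m-3$, and these elements generate $\calO_m$ because $m\geq2$. Hence $\calA\otimes\bar k=\mu_{\bar\calO}$, and
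\[
\calO=\{w\in\bar\calO:\mu_w\in\calA\}
\]
is a $k$-form of the algebra $\bar\calO$.

As $\mu_w(D)=\delta_w$, this form is contained in the $k$-form $\{w:\delta_w\in L\}$ of the space $\bar\calO$, so the two are equal. The relations $\delta_x=d_{a,x}$ for $x\in T$, and $\delta_{\partial w}=[D,\delta_w]$, now show that $\calO$ contains $T$ and is $\partial$-invariant. Both $T$ and $\partial(\calO)$ are $k$-subspaces of $\calO$ that span $\bar T$, so they coincide. Finally, the pair $(\calO,\partial)$ is simple because $(\bar\calO,\partial)$ is.
\end{proof}

\begin{remark}
Perfectness cannot be dropped in (2). Let $\calO=k(\alpha,\beta)$ be a field extension of degree $9$ with $\alpha^3,\beta^3\in k$, and let $\partial\alpha=1$, $\partial\beta=\alpha^2$. Then $\partial^3=2\,\partial/\partial\beta$, so $\ker\partial=k$, and $T(\calO,\partial)$ is a form of $T(2)$. It is not isomorphic to $T(2)$: here $d_{x,x}=\delta_{x^2}\ne0$ for all $x\ne0$, while in $T(2)$ we have $d_{x,x}=0$ for $x=t^{(2)}$.
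\end{remark}

\section{The Lie algebras $\frg(T)$ and the Lie superalgebras $\frtg(T)$}

Let $k$ be algebraically closed. The inner derivations of $T(m)$ are the operators $\delta_v$, $v\in\calO_m$, and
\[
[\delta_v,\delta_w]=\delta_{v\partial w-w\partial v}.
\]
So $\inder T(m)$ is the Zassenhaus algebra $W(1;m)$.

Consider the Poisson bracket $\{f,g\}=\partial_sf\,\partial g-\partial f\,\partial_sg$ on $\calO_m[s]/(s^3)$. The simple Hamiltonian algebra $H(2;(1,m))^{(2)}$ is the span of the monomials other than $s^2t^{(3^m-1)}$, taken modulo the constants. That is,
\[
H(2;(1,m))^{(2)}=(\calO_m/k1)\oplus s\calO_m\oplus s^2T(m).
\]

\begin{corollary}\label{co:Lie}
Let $\frg$ be a simple Lie algebra over an algebraically closed field of characteristic $3$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\frsp(V)$ acts nontrivially on $\frg$ by derivations, in such a way that $\frg$ is a direct sum of trivial modules and copies of $V$.
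\item[(ii)] $\frg$ is isomorphic to $H(2;(1,m))^{(2)}$ for some $m\geq1$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition \ref{pr:Lie} and Theorem \ref{th:main}, it suffices to identify $\frg(T(m))$. Take $u,v\in V$ with $\langle u\vert v\rangle=1$, and consider the linear bijection onto $H(2;(1,m))^{(2)}$ given by
\[
u\otimes\partial f\mapsto f+k1,\qquad \delta_g\mapsto sg,\qquad v\otimes y\mapsto s^2y,
\]
for $f,g\in\calO_m$ and $y\in T(m)$. The first and the third summands are abelian on both sides. The other brackets are preserved because, for $f,g,g'\in\calO_m$,
\begin{align*}
\{sg,f\}&=g\partial f,& \{sg,sg'\}&=s(g\partial g'-g'\partial g),\\
\{sg,s^2y\}&=s^2\partial(gy),& \{f,s^2y\}&=sy\partial f.\qedhere
\end{align*}
\end{proof}

Proposition \ref{pr:Lie} and Theorem \ref{th:main} also give the following result at once.

\begin{corollary}
Over an algebraically closed field of characteristic $3$, the simple Lie superalgebras with nonzero odd part in which $[[x,y],z]$ is symmetric in the odd elements $x,y,z$ are, up to isomorphism,
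\[
\frtg(T(m))=W(1;m)\oplus T(m),\qquad m\geq1.
\]
The superdimension of $\frtg(T(m))$ is $3^m\vert\,3^m-1$.
\end{corollary}

\begin{remark}
For $m=1$ the two constructions give $\mathfrak{psl}_3$ and $\mathfrak{osp}_{1,2}$. The latter is the superalgebra of trace zero elements of $B(4,2)$, on which the model of $\mathfrak{br}(2;3)$ in \cite[\S 4]{EldModels} is built.

Only the purely odd null orthosymplectic triple systems have been classified here. The proofs of Proposition \ref{pr:exists} and Theorem \ref{th:codim} rely on the symmetry of the product, and nothing is claimed about systems with a nonzero even part.
\end{remark}

\end{document}
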